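# A short proof of the stochastic Airy limit of the GβE characteristic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert and Paquette proved that the characteristic polynomial of the Gaussian β-ensemble, rescaled at the edge and divided by a log-normal factor, converges to the stochastic Airy function. They also gave a coupling with error $N^{-1/6+\epsilon}$. We give a short self-contained proof of both statements, including the construction of the limit. It rests on one $L^p$ estimate for products of independent $2\times2$ matrices and one Itô computation. The proof also covers complex spectral parameters and gives a polynomial rate of convergence.

## 1. Results

### 1.1 Setting

Fix $\beta>0$ and put $\gamma=\sqrt{2/\beta}$, $\sigma=2/\sqrt\beta$. Let $\mathbf A$ be a semi-infinite Jacobi matrix with independent diagonal entries $b_k$ and off-diagonal entries $a_k$. Assume that

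$$X_k=\frac{b_{k+1}}{\sqrt2},\qquad Y_k=\frac{a_k^2-\beta k}{\sqrt{2\beta k}}\qquad(k\ge1)$$

have mean $0$ and variance $1$, and that $\mathbb Ee^{|x|/C_0}\le2$ for $x=b_1,X_k,Y_k$. The choice $b_k\sim\mathcal N(0,2)$, $a_k\sim\chi_{\beta k}$ gives the GβE [DE].

For $\lambda\in\mathbb C$ set

$$h=N^{-1/3},\qquad t_k=(N-k)h,\qquad n(t)=\lfloor N-t/h\rfloor,\qquad y=\sqrt N\,(1+\lambda h^2/2).$$

The leading principal minors $D_k$ of $2y-\mathbf A/\sqrt\beta$ satisfy $D_0=1$, $D_1=2y-b_1/\sqrt\beta$ and

$$D_{k+1}=(2y-\gamma X_k)D_k-(k+\gamma\sqrt k\,Y_k)D_{k-1}.\tag{1}$$

The rescaled characteristic polynomial of [LP] is

$$\Psi_k(\lambda)=\kappa_kD_k,\qquad \kappa_k=(2\pi)^{-1/4}y^{1/6}e^{-y^2}/\sqrt{k!}.$$

Put $\boldsymbol\Psi_k=(\Psi_k,(\Psi_{k-1}-\Psi_k)/h)^{\top}$. Write (1) as $\boldsymbol\Psi_{k+1}=A_k\boldsymbol\Psi_k$, and let $A_{n,m}=A_{n-1}\cdots A_m$.

Let $B$ be a two-sided Brownian motion. The stochastic Airy equation $d\phi'=(t+\lambda)\phi\,dt+\sigma\phi\,dB$ means

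$$\phi'(t)=\phi'(s)+\mathcal U(t,s)\phi(s)+\int_s^t\mathcal U(t,u)\phi'(u)\,du,\tag{2}$$

where $\mathcal U(t,s)=\int_s^t(u+\lambda)\,du+\sigma(B(t)-B(s))$. Let $M(t,s)$ map $(\phi,\phi')(s)$ to $(\phi,\phi')(t)$. In the variables $(\phi,\phi'-\sigma B\phi)$, equation (2) is a linear ODE with continuous traceless coefficient matrix. So $M$ is entire in $\lambda$ and $\det M=1$.

For a centered random variable $G$, write $\mathcal E(G)=\exp(G-\frac12\mathbb EG^2)$. Let

$$\mathfrak X(t)=\int_0^te^{\frac43(u^{3/2}-t^{3/2})}dB(u),\qquad \xi_t=\sigma\int_0^t\mathfrak X(u)\,du.$$

The stochastic Airy function is defined in [LP, Definition 5.2] by

$$\mathrm{SAi}_\lambda(t)=\lim_{s\to\infty}\frac{(1+s)^{1/4}e^{-\frac23s^{3/2}-\lambda\sqrt s}}{\sqrt\pi\,\mathcal E(\xi_s)}\,M(s,t)_{12}.\tag{3}$$

We will prove that this limit exists in probability, locally uniformly in $\lambda$.

### 1.2 Previous results

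The main theorem of [LP] has a qualitative and a quantitative form.

**Theorem A** ([LP, Theorem 1.5]). *There are centered Gaussians $\mathfrak G_N$ of variance $\frac2{3\beta}\log N+O(1)$ such that $\Psi_N(\lambda)/\mathcal E(\mathfrak G_N)\to\mathrm{SAi}_\lambda(0)$ in law, locally uniformly in $\lambda\in\mathbb R$ with all derivatives.*

**Theorem B** ([LP, Theorem 1.8]). *Let $K\subset\mathbb R$ be compact, $\epsilon>0$ small and $T=(\log N)^{1-\epsilon}$. In a suitable coupling,*

$$\Psi_{n(t)}(\lambda)=\mathcal E(\xi_T+g)\,e^{\varepsilon_\lambda}\big(\mathrm{SAi}_\lambda(t)+\Upsilon_\lambda(t)\big),$$

*where $g$ is a centered Gaussian independent of $B$ with*

$$\mathbb Eg^2=\frac2\beta\log\frac{N^{1/3}}{2\sqrt T}+o(1).\tag{4}$$

*The errors are analytic in $\lambda$. With probability at least $1-e^{-c(\log N)^{1+\epsilon}}$, for every $j\ge1$,*

$$\partial_\lambda^{j-1}\varepsilon_\lambda=O\big((\log N)^{\epsilon-1/6}\big),\qquad \partial_\lambda^{j-1}\Upsilon_\lambda(t)=O(N^{j\epsilon-1/6}),$$

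*uniformly in $\lambda\in K$ and $t\in[-e^T,T/2]$.*

The statement in [LP] is printed with $c=1$, but its proof (§8.2 there) gives an unspecified $c>0$. This constant is necessary: Section 7 shows that $c=1$ is false for $\beta<9$.

To my knowledge, the original proof is the only one. It requires:

- the moderate deviation analysis of the companion paper [LPh], together with uniform Hermite asymptotics;
- a separate construction of SAi from fine asymptotics of the Riccati diffusion;
- a bound on $M$ that counts and controls the explosions of that diffusion.

Other methods give parts of the picture. The zeros and the operator limit are treated in [RRV], and recently in [LVX, K]. Ratios of characteristic polynomials are treated in [A, NN], and [A] extends Theorem A to complex $\lambda$. The central limit theorem for $\log|\Psi_N|$ is reproved in [JKOP, BMP]. These results do not independently identify the random normalization up to a factor $1+o(1)$.

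### 1.3 What is new

We give a much shorter proof of the following stronger statement.

**Theorem 1.** *Let $K\subset\mathbb C$ be a closed disc and $\alpha>0$. There are $c,C>0$ such that the following holds for large $N$. Suppose that*

$$(\log N)^{3/4}\le T\le R\le N^c,\qquad 12\le L\le c\min\Big\{T^{3/2},\frac{\log^2N}{\log R}\Big\}.$$

*There is a coupling, depending only on $N$ and $T$, of $\mathbf A$ with $B$ and a centered Gaussian $g$ that is independent of $B$ and satisfies (4), such that*

$$\boldsymbol\Psi_{n(t)}(\lambda)=\mathcal E(\xi_T+g)\,e^{\varepsilon_\lambda}\left[\binom{\mathrm{SAi}_\lambda(t)}{\mathrm{SAi}'_\lambda(t)}+\Upsilon_\lambda(t)\right].$$

*The errors are analytic in $\lambda$. With probability at least $1-Ce^{-L}$, for all $\lambda\in K$ and $t\in[-R,T/2]$,*

$$|\varepsilon_\lambda|\le C\sqrt L\,T^{-3/4},\qquad|\Upsilon_\lambda(t)|\le N^{\alpha-1/6}w(t),$$

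*where $w(t)=\exp(-\frac23\operatorname{Re}(t+\lambda)^{3/2})$.*

All powers are principal. The function $w$ is continuous across the cut and nonincreasing in $t$.

**Deduction of Theorem B.** Take any $\epsilon\in(0,1/6)$, a larger disc, and

$$T=(\log N)^{1-\epsilon},\qquad R=e^T=N^{o(1)},\qquad\alpha=\epsilon/2,\qquad L=c(\log N)^{1+\epsilon}.$$

Then $\varepsilon_\lambda=O((\log N)^{5\epsilon/4-1/4})$, which is better than required. Also $w(t)\le C$ when $|t|\le R$ and $|\operatorname{Im}\lambda|\le1/R$. Cauchy's estimate gives the derivative bounds, using radius $1$ for $\varepsilon$ and radius $1/R$ for $\Upsilon$. If we take $R=e^{cT/2}$ instead, the failure probability is at most $e^{-(\log N)^{1+\epsilon}}$.

**Deduction of Theorem A.** Take $t=0$ and $\mathfrak G_N=\xi_T+g$. The variance is as claimed, by (4) and (7) below.

**A polynomial rate.** Take $T=R=N^c$ and $L=\log N$. Then both errors are polynomially small in $N$, with probability $1-C/N$. In Theorem B the multiplicative error is only a negative power of $\log N$.

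We use no result of [LP] or [LPh]. We do borrow four ideas from them: the Gaussian coupling, the diagonalization of the mean transfer matrix, an energy function (used there on the oscillatory side), and matching by a Wronskian. The simplification comes from three changes.

1. We divide the transfer matrices by the log-normal factor *before* estimating their product. The problem stays linear and can be solved in $L^p$, so uniformity in $\lambda$ follows from Cauchy's formula.
2. That estimate is uniform in $N$. Letting $N\to\infty$ constructs SAi and gives its asymptotics.
3. A single energy function gives the sharp exponential growth of $M$ on both sides of the turning point. No Riccati diffusion is needed.

## 2. Tools and the coupling

Constants may depend on $\beta,C_0,K,\alpha$, and $N$ is large. We write $|\cdot|$ for the Euclidean or operator norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\|G\|_{p,K}=\|\sup_K|G|\|_p$. Let $2K$ be the concentric disc of twice the radius. For a random analytic $G$, Cauchy's formula and Minkowski's inequality give

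$$\|G\|_{p,K}\le2\sup_{\lambda\in2K}\|G(\lambda)\|_p.\tag{5}$$

We use two classical theorems.

**Burkholder–Rosenthal inequality** [P, Theorem 4.1]. Let $d_k$ be complex martingale differences, and let $\mathbb E_k$ denote conditioning on the past before step $k$. For $r\ge2$,

$$\Big\|\max_j\Big|\sum_{k<j}d_k\Big|\Big\|_r\le C\sqrt r\,\Big\|\Big(\sum\mathbb E_k|d_k|^2\Big)^{1/2}\Big\|_r+Cr\,\big\|\max_k|d_k|\big\|_r.$$

By centering, any adapted sequence $x_k$ with at most $\ell$ terms therefore satisfies, for $6\le r\le p$,

$$\Big\|\max_j\Big|\sum_{k<j}x_k\Big|\Big\|_r\le\Big\|\sum|\mathbb E_kx_k|\Big\|_r+C\sqrt p\,\Big\|\Big(\sum\mathbb E_k|x_k|^2\Big)^{1/2}\Big\|_r+Cp\,\ell^{1/6}\max_k\|x_k\|_r.\tag{6}$$

**Sakhanenko's theorem** ([S]; see [Z, Theorem 1]). Let $x_1,\dots,x_n$ be independent with mean $0$ and variance $1$, and suppose $\tau\,\mathbb E|x_k|^3e^{\tau|x_k|}\le1$. They can be coupled with independent standard Gaussians $\hat x_k$ so that

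$$\mathbb E\exp\Big(c\tau\max_j\Big|\sum_{k\le j}(x_k-\hat x_k)\Big|\Big)\le1+\tau\sqrt n.$$

**The coupling.** Let $2\le T\le N^{1/20}$. Apply Sakhanenko's theorem independently to $(X_k)_{k<2N}$ and $(Y_k)_{k<2N}$. This gives Gaussians $\hat X_k,\hat Y_k$. Let $\Delta$ be the larger of the two maximal discrepancies. Set $B(0)=0$ and

$$B(t_{k+1})-B(t_k)=\sqrt{h/2}\,(\hat X_k+\hat Y_k),\qquad n(T)\le k<2N.$$

Complete $B$ to a two-sided Brownian motion using independent randomness.

Let $\Omega$ be the event that the following are all at most $\log^3N$, for $1\le k<2N$: the variables $\Delta$, $|b_1|$, $|X_k|$, $|Y_k|$, and $h^{-1/2}$ times the oscillation of $B$ on $[t_{k+1},t_k]$. Then $\mathbb P(\Omega^c)\le e^{-\log^2N}$.

**The normalization.** Define

$$f(u)=\int_0^\infty e^{-\frac43((u+v)^{3/2}-u^{3/2})}dv,\qquad\zeta_t=\sigma\int_0^tf\,dB.$$

The function $f$ is bounded and decreasing, and $f(u)=(1+O(u^{-3/2}))/(2\sqrt u)$. Stochastic Fubini gives $\xi_t=\zeta_t-\sigma f(t)\mathfrak X(t)$. Both $\mathbb E\mathfrak X(t)^2$ and $\mathbb E\zeta_t\mathfrak X(t)$ are $O(t^{-1/2})$. Hence, for $t\ge1$,

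$$\|\xi_t-\zeta_t\|_2=O(t^{-3/4}),\qquad\mathbb E\xi_t^2=\mathbb E\zeta_t^2+O(t^{-1})=\tfrac1\beta\log t+O(1).\tag{7}$$

For $1\le k<N$ put

$$\eta_k=-\gamma\sqrt h\,f(t_k)(X_k+j_kY_k),\qquad j_k=\frac{\sqrt k}{\sqrt N+\sqrt{N-k}}.$$

Define $\hat\eta_k$ likewise from $\hat X_k,\hat Y_k$. The coefficients are monotone in $k$, so Abel summation gives

$$\Big|\sum_{m\le k<n}(\eta_k-\hat\eta_k)\Big|\le C\sqrt h\,\Delta.\tag{8}$$

Finally let $g=\sum_{1\le k<n(T)}\hat\eta_k$. This is a centered Gaussian independent of $B$. As $N,T\to\infty$,

$$\mathbb Eg^2=\frac1\beta\sum_{k<n(T)}\frac{1+O(t_k^{-3/2})}{(N-k)(1+\sqrt{1-k/N})}=\frac2\beta\int_{h\sqrt T}^1\frac{dv}{v(1+v)}+o(1),$$

which is (4).

## 3. A product lemma

**Lemma 2.** *For each $A\ge1$ there are $c,C>0$ with the following property. Let $\ell\ge1$, $p\ge12$ and $\delta>0$ satisfy*

$$\theta:=\sqrt p\,\delta+p\,\ell^{-1/6}\le c.$$

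*Let $Z_k=\operatorname{diag}(1,\rho_k)+P_k$, $0\le k<n\le\ell$, be independent complex random matrices, with $\rho_k$ deterministic. Suppose that*

$$1-|\rho_k|\ge\frac1{A\ell\delta^2},\qquad|\mathbb EP_k|+\|P_k\|_4^2\le\frac A\ell,$$

$$\delta\,|\mathbb E(P_k)_{11}|+\|(P_k)_{11}\|_2^2\le\frac{A\delta^2}\ell,\qquad\|P_k\|_p\le A\ell^{-1/3}.$$

*Then $\|Z_{n-1}\cdots Z_0-\operatorname{diag}(1,\prod\rho_k)\|_p\le C\theta$.*

*Proof.* Fix a unit vector $z_0$ and let $z_{k+1}=Z_kz_k$. Write $z_k=(u_k,v_k)$ and $P_kz_k=(x_k,x_k')$, so that

$$u_{k+1}=u_k+x_k,\qquad v_{k+1}=\rho_kv_k+x_k'.$$

Put

$$U=\max_{k\le n}|u_k|,\qquad Q^2=\max_{k\le n}|v_k|^2+\frac1{\ell\delta^2}\sum_{k<n}|v_k|^2,\qquad\Sigma=\|U+Q\|_p<\infty.$$

Since $P_k$ is independent of $z_k$, we have $\|P_kz_k\|_p\le A\ell^{-1/3}\Sigma$.

*The first coordinate.* The hypotheses and Cauchy–Schwarz give

$$\sum|\mathbb E_kx_k|\le\frac A\ell\sum(\delta|u_k|+|v_k|)\le A\delta(U+Q),$$

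$$\sum\mathbb E_k|x_k|^2\le\frac{2A}\ell\sum(\delta^2|u_k|^2+|v_k|^2)\le2A\delta^2(U+Q)^2.$$

By (6) with $r=p$,

$$\big\|\max_k|u_k-u_0|\big\|_p\le C\theta\Sigma.\tag{9}$$

*The bound on $\Sigma$.* Let $\tau_k=2\operatorname{Re}(\overline{\rho_kv_k}\,x_k')+|x_k'|^2$. Then

$$|v_j|^2+\sum_{k<j}(1-|\rho_k|^2)|v_k|^2=|v_0|^2+\sum_{k<j}\tau_k,$$

so $Q^2\le C(1+\max_j|\sum_{k<j}\tau_k|)$. We have $\|\tau_k\|_{p/2}\le C\ell^{-1/3}\Sigma^2$, and

$$\sum|\mathbb E_k\tau_k|\le\frac C\ell\sum|z_k|^2\le C(U^2+\delta^2Q^2),$$

$$\sum\mathbb E_k\tau_k^2\le C\sum\Big(\frac{|v_k|^2|z_k|^2}\ell+\frac{|z_k|^4}{\ell^2}\Big)\le C(\delta^2+\ell^{-1})(U+Q)^4.$$

By (6) with $r=p/2$, we get $\|Q\|_p^2\le C(1+\|U\|_p^2+\theta\Sigma^2)$. With (9) this yields $\Sigma^2\le C+C\theta\Sigma^2$. Thus $\Sigma\le C$ if $c$ is small.

*The second coordinate.* Let $\pi_k=\prod_{k<i<n}\rho_i$. Then

$$v_n-v_0\prod\rho_k=\sum\pi_kx_k',\qquad\sum|\pi_k|^2\le\sum|\pi_k|\le A\ell\delta^2.$$

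Also $|\mathbb E_kx_k'|\le A(U+Q)/\ell$ and $\mathbb E_k|x_k'|^2\le A(U+Q)^2/\ell$. By (6), $\|\sum\pi_kx_k'\|_p\le C\theta\Sigma$. Together with (9), applied to $z_0=e_1,e_2$, this proves the lemma. ∎

## 4. Before the turning point

In this section $\lambda\in2K$, and all times are at least a large constant $t_*$. Put $q_k=\sqrt{y^2-k}$ and $r_k=y+q_k$. Since $y^2-k=(t_k+\lambda+\lambda^2h^2/4)/h$,

$$q_k=\sqrt{N-k}\,(1+O(1/t_k)),\qquad r_k=(\sqrt N+\sqrt{N-k})(1+O(1/t_k)).\tag{10}$$

The mean of recurrence (1) has eigenvalues $y\pm q_k$. Its eigenvector matrix and WKB amplitude are

$$V_k=\begin{pmatrix}y+q_k&y-q_k\\1&1\end{pmatrix},\qquad W_k=\frac{r_k^{\,k}\,e^{(y-q_k)^2/2}}{\sqrt{2q_kr_k}}.$$

With $\omega=\sqrt{t+\lambda}$, define a discrete and a continuous frame:

$$F_k=\kappa_k\begin{pmatrix}1&0\\-1/h&\sqrt k/h\end{pmatrix}W_kV_k,\qquad F(t)=\frac{e^{-\frac23\omega^3}}{\sqrt{4\pi\omega}}\begin{pmatrix}1&1\\-\omega&\omega\end{pmatrix}.$$

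Thus $F_k^{-1}\boldsymbol\Psi_k=(W_kV_k)^{-1}(D_k,D_{k-1})^\top$. We have $W_1=1+O(1/N)$ and $D_1-r_1=O(1+|b_1|)$, so

$$F_1^{-1}\boldsymbol\Psi_1=e_1+O\big((1+|b_1|)N^{-1/2}\big).\tag{11}$$

**Lemma 3.** *For $t_*\le t\le N^{1/20}$, we have $F(t)^{-1}F_{n(t)}=I+O(t^3h)$.*

*Proof.* Let $n=n(t)$, $q=q_n$ and $r=r_n$. Then $q=\sqrt N\,h\omega(1+O(h))$, while $y$ and $\sqrt n$ both equal $\sqrt N(1+O(th^2))$. Hence

$$F_n=\sqrt N\kappa_nW_n\left[\begin{pmatrix}1&1\\-\omega&\omega\end{pmatrix}+O(th)\right].$$

By Stirling's formula,

$$\sqrt N\kappa_nW_n=\frac{1+O(th)}{\sqrt{4\pi\omega}}\exp\Big(n\log\frac r{\sqrt n}+\frac n2+\frac{(y-q)^2}2-y^2\Big).$$

Since $n=y^2-q^2$, the exponent equals

$$(y^2-q^2)\operatorname{artanh}\frac qy-yq=-\frac{2q^3}{3y}+O\Big(\frac{|q|^5}{|y|^3}\Big)=-\frac23\omega^3+O(t^3h).\qquad∎$$

Now divide out the frame and the noise factor. Set

$$Z_k=\mathcal E(\eta_k)^{-1}F_{k+1}^{-1}A_kF_k,\qquad Z_{n,m}=Z_{n-1}\cdots Z_m,\qquad\Pi=\operatorname{diag}(1,0).$$

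The matrices $Z_k$ are independent and analytic in $\lambda$.

**Proposition 4.** *Suppose $1\le m<n$, $t_*\le t_n\le N^{1/20}$ and $t_m\ge\frac32t_n$. For $12\le p\le\min(ct_n^{3/2},\log^2N)$,*

$$\|Z_{n,m}-\Pi\|_{p,K}\le C\sqrt p\,t_n^{-3/4}.$$

*Proof.* Fix $\lambda\in2K$ and $m\le k<n$. Put $s=(N-k)^{-1/2}$, $J=\sqrt k/r_k$ and $\rho_k=(y-q_k)/(y+q_k)$. Conjugating (1) by $V_k$ gives

$$Z_k=\mathcal E(\eta_k)^{-1}\,G\,\big(\operatorname{diag}(1,\rho_k)+\Xi\big),$$

where

$$G=\frac{r_kW_k}{W_{k+1}}V_{k+1}^{-1}V_k,\qquad\Xi=-\frac\gamma{2q_k}\binom1{-1}\big(X_k+JY_k,\ \ \rho_kX_k+JY_k\big).$$

*The deterministic factor.* Direct computation gives

$$V_{k+1}^{-1}V_k=I+\mu\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\mu=\frac{q_k-q_{k+1}}{2q_{k+1}}=O(s^2).$$

Treat $k$ as a real variable. The derivative of $k\log r_k+(y-q_k)^2/2$ is $\log r_k$, and the second derivative of $\log r_k$ is $O(s^4)$. By the trapezoid rule,

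$$\frac{W_{k+1}}{r_kW_k}=\Big(\frac{q_k}{q_{k+1}}\Big)^{1/2}(1+O(s^4))=1+\mu+O(s^4).$$

So $G=I+O(s^2)$ and $G_{11}=1+O(s^4)$.

*The random factors.* Let $\chi=1+|X_k|+|Y_k|$. Write $\tilde O(x)$ for a term bounded by $Cx\chi^3e^{Cs\chi}$. Such a term has $L^r$ norm at most $Cr^3x$ for $1\le r\le\log^2N$.

By (10) and the asymptotics of $f$, the centered variable $\nu=\Xi_{11}-\eta_k$ is $O(s\chi/t_k)$. Expanding $\mathcal E(\eta_k)^{-1}$, we find that $P_k=Z_k-\operatorname{diag}(1,\rho_k)$ satisfies

$$P_k=\Xi-\eta_k\operatorname{diag}(1,\rho_k)+\tilde O(s^2),$$

$$(P_k)_{11}=\nu-\nu\eta_k-\tfrac12(\eta_k^2-\mathbb E\eta_k^2)+\tilde O(s^3).$$

Consequently

$$|\mathbb EP_k|+\|P_k\|_4^2\le Cs^2,\qquad\|P_k\|_p\le Cp^3s,$$

$$|\mathbb E(P_k)_{11}|\le Cs^2(s+1/t_k),\qquad\|(P_k)_{11}\|_2\le Cs(s+1/t_k).$$

Also, by (10),

$$1-|\rho_k|^2=\frac{4\operatorname{Re}(q_k/y)}{|1+q_k/y|^2}\ge c\sqrt{(N-k)/N}.$$

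*Dyadic blocks.* Split $[m,n)$ into the blocks $\ell<N-k\le2\ell$, where $\ell=2^i(N-n)$ and $i\ge0$. On each block take $\delta=(\ell h)^{-3/4}$. Then $\ell\delta^2=\sqrt{N/\ell}$, $s+1/t_k\le2\delta$ and $\ell\ge N^{1/3}$. So Lemma 2 applies with a fixed $A$, and

$$\theta_i\le2^{-i/6}\big(\sqrt p\,t_n^{-3/4}+pN^{-1/18}\big)\le2^{1-i/6}\sqrt p\,t_n^{-3/4}.$$

Expanding the product of the independent blocks gives

$$\Big\|Z_{n,m}-\operatorname{diag}\Big(1,\prod\rho_k\Big)\Big\|_p\le\prod_i(1+C\theta_i)-1\le C\sqrt p\,t_n^{-3/4}.$$

Finally $|\prod\rho_k|\le e^{-ct_n^{3/2}}$, because $n-m\ge(N-n)/2$. Apply (5). ∎

## 5. Across the turning point

**Proposition 5.** *For each $\alpha>0$ there is $c>0$ such that the following holds when $2\le T\le R\le N^c$. With probability at least $1-2e^{-c\log^2N/\log R}$, for all $\lambda\in K$ and $-R\le t\le s\le T$,*

$$|M(t,s)|\le N^\alpha\frac{w(t)}{w(s)},\qquad|A_{n(t),n(s)}-M(t,s)|\le N^{\alpha-1/6}\frac{w(t)}{w(s)}.$$

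*Proof.* We may assume $\alpha<1/6$.

*Step 1: energy.* Fix $-R\le t\le s\le2R$, and $\lambda$ in a bounded neighborhood of $K$. Let $\phi$ solve (2) with deterministic unit data at $s$. Reverse time by setting

$$\psi(\tau)=\phi(s-\tau),\qquad\tilde B(\tau)=B(s)-B(s-\tau),\qquad x=s-\tau+\lambda.$$

Since $\psi$ is $C^1$ and adapted, (2) becomes the Itô equation $d\dot\psi=x\psi\,d\tau+\sigma\psi\,d\tilde B$. Put

$$\varrho=\max(1,|x|),\qquad H=\varrho|\psi|^2+|\dot\psi|^2>0.$$

Itô's formula gives

$$dH=\Big[2\operatorname{Re}\big((\varrho+x)\psi\overline{\dot\psi}\big)+(\dot\varrho+\sigma^2)|\psi|^2\Big]d\tau+2\sigma\operatorname{Re}\big(\psi\overline{\dot\psi}\big)\,d\tilde B.$$

We have $2|\psi\dot\psi|\le H/\sqrt\varrho$. When $|x|\ge1$, we also have the identity $|\varrho+x|/\sqrt\varrho=2\operatorname{Re}\sqrt x$. Hence

$$d\log H\le\big(2\operatorname{Re}\sqrt x+C/\varrho\big)d\tau+d\mathcal M,\qquad d\langle\mathcal M\rangle\le\sigma^2\,d\tau/\varrho,$$

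for a continuous martingale $\mathcal M$ started at $0$. Over $0\le\tau\le s-t$,

$$\int\operatorname{Re}\sqrt x\,d\tau=\log\frac{w(t)}{w(s)},\qquad\int\frac{d\tau}\varrho\le C\log R.$$

The exponential martingale bound therefore gives, for all $p\ge1$,

$$\|M(t,s)\|_p\le R^{Cp}\,w(t)/w(s).\tag{12}$$

*Step 2: uniformity.* Let

$$\Lambda=\max_{n(T)\le m\le n\le n(-R)}\ \sup_{\lambda\in K}\ |M(t_n,t_m)|\frac{w(t_m)}{w(t_n)}.$$

There are at most $N$ pairs $(m,n)$. Cover $K$ by $O(R^2)$ discs of radius $1/R$. The function $\log w$ is $C\sqrt R$-Lipschitz in $(t,\lambda)$, so (5) and (12) give $\|\Lambda\|_p\le N^{1/p}R^{C_1p}$.

Take $p=\alpha\log N/(12C_1\log R)$, which is at least $12/\alpha$ if $c$ is small. Then $\|\Lambda\|_p\le N^{\alpha/6}$, and

$$\mathbb P(\Lambda>N^{\alpha/3})\le N^{-\alpha p/6}\le e^{-c\log^2N/\log R}.$$

The rest of the proof is deterministic, on $\Omega\cap\{\Lambda\le N^{\alpha/3}\}$. The symbol $O^*$ hides factors $(R\log N)^C$.

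*Step 3: one step of the recurrence.* For $t\in[t_{k+1},t_k]$, equation (2) gives

$$M(t,t_k)=\begin{pmatrix}1&t-t_k\\\mathcal U(t,t_k)&1\end{pmatrix}+O^*(h^{3/2})=I+O^*(\sqrt h).\tag{13}$$

Write $\boldsymbol\Psi_k=(\Psi_k,\Psi_k')$. Then (1) reads $\Psi_{k+1}=\Psi_k-h\Psi_{k+1}'$, where

$$\Psi_{k+1}'=\frac{\sqrt{k+1}+\sqrt k-2y+\gamma(X_k+Y_k)}{h\sqrt{k+1}}\,\Psi_k+\frac{\sqrt k+\gamma Y_k}{\sqrt{k+1}}\,\Psi_k'.$$

Both square roots equal $h^{-3/2}(1-t_kh^2/2+O^*(h^3))$. Hence

$$A_k=\begin{pmatrix}1&-h\\-h(t_k+\lambda)+\gamma\sqrt h(X_k+Y_k)&1\end{pmatrix}+O^*(h^{3/2}).$$

By (13) and the coupling, $M(t_{k+1},t_k)$ has the same expansion with $\hat X_k+\hat Y_k$ in place of $X_k+Y_k$. A shear removes this difference. Let

$$S_n=\begin{pmatrix}1&0\\d_n&1\end{pmatrix},\qquad d_n=\gamma\sqrt h\sum_{n(T)\le k<n}(X_k+Y_k-\hat X_k-\hat Y_k)=O^*(\sqrt h).$$

Multiplying out gives

$$\big|S_{k+1}^{-1}A_kS_k-M(t_{k+1},t_k)\big|\le\epsilon_N,\qquad\epsilon_N=O^*(h^{3/2}).$$

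*Step 4: the product.* Expand $S_n^{-1}A_{n,m}S_m$ in these one-step errors. A term with $j$ errors contains $j+1$ factors $M$. Since $w$ is nonincreasing, its norm is at most $\epsilon_N^j\Lambda^{j+1}w(t_n)/w(t_m)$. As $(n-m)\epsilon_N=O^*(\sqrt h)$,

$$\big|S_n^{-1}A_{n,m}S_m-M(t_n,t_m)\big|\frac{w(t_m)}{w(t_n)}\le\Lambda\big((1+\Lambda\epsilon_N)^{n-m}-1\big)=O^*(\Lambda^2\sqrt h).$$

Removing the shears, and moving from mesh points to general $t,s$ by (13), multiplies by matrices $I+O^*(\sqrt h)$. The function $w$ changes by a bounded factor on each cell. For small $c$, both claims follow. ∎

## 6. Construction of SAi and proof of Theorem 1

### 6.1 The limit object

For $t_*\le t\le s$ put

$$\Phi(t)=F(t)/\mathcal E(\zeta_t),\qquad Z(t,s)=\Phi(t)^{-1}M(t,s)\Phi(s).$$

The matrix $Z(t,s)$ depends only on the increments of $B$ in $[t,s]$. Also $Z(t,s)=Z(t,r)Z(r,s)$ for $t\le r\le s$.

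Fix $t$ and $s\ge2t$. Use the coupling with $T=R=s$, set $m=n(s)$ and $n=n(t)$, and let $N\to\infty$. By definition,

$$Z_{n,m}=\mathcal E\Big(\sum_{m\le k<n}\eta_k\Big)^{-1}F_n^{-1}A_{n,m}F_m.$$

On this range $j_k\to1$ uniformly, and

$$\hat\eta_k=\sigma f(t_k)\big(B(t_k)-B(t_{k+1})\big)+\gamma\sqrt h\,f(t_k)(1-j_k)\hat Y_k.$$

With (8), this shows that $\sum_{m\le k<n}\eta_k-(\zeta_s-\zeta_t)\to0$ in $L^2$. Lemma 3 and Proposition 5 then give $\sup_K|Z_{n,m}-Z(t,s)|\to0$ in probability. The law of $Z(t,s)$ does not depend on $N$. So Proposition 4 and Fatou's lemma yield

$$\|Z(t,s)-\Pi\|_{p,K}\le C\sqrt p\,t^{-3/4}\qquad(s\ge2t,\ \ 12\le p\le ct^{3/2}).\tag{14}$$

Enlarge $t_*$ so that $p=12$ is allowed. For $r\ge2t$ and $s\ge2r$, independence and (14) give

$$\|Z(t,s)-Z(t,r)\Pi\|_{12,K}\le\|Z(t,r)\|_{12,K}\,\|Z(r,s)-\Pi\|_{12,K}\le Cr^{-3/4}.$$

Hence $Z(t,s)$ is Cauchy as $s\to\infty$. Its limit $Z(t,\infty)$ is analytic in $\lambda$, has zero second column, and satisfies (14). For every real $t$, the limit in probability

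$$\mathbf S(t)=\lim_{s\to\infty}M(t,s)\Phi(s)(e_1-e_2)=M(t,r)\Phi(r)Z(r,\infty)e_1\tag{15}$$

therefore exists uniformly on $K$, where $r\ge t_*$ is arbitrary. It solves (2), and it is entire in $\lambda$ because $K$ is arbitrary.

To identify it, note three facts:

- $F(s)(e_1-e_2)=-\sqrt{\omega/\pi}\,e^{-\frac23\omega^3}e_2$, with $\omega=\sqrt{s+\lambda}$;
- $-M(t,s)_{12}=M(s,t)_{12}$, since $\det M=1$;
- $\mathcal E(\xi_s)/\mathcal E(\zeta_s)\to1$ in probability, by (7).

So the first coordinate of (15) is exactly the limit (3). Thus $\mathbf S=(\mathrm{SAi},\mathrm{SAi}')^\top$.

### 6.2 Proof of Theorem 1

Put $m=n(T)$ and $\theta=\sqrt L\,T^{-3/4}\le\sqrt c$. Markov's inequality gives $\mathbb P(|G|>e\|G\|_L)\le e^{-L}$. Apply it to Proposition 4 and (14), and use Gaussian tails with (7). If $c$ is small, then outside an event of probability $Ce^{-L}$ the following hold, uniformly on $K$:

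- the event $\Omega$ and the conclusions of Proposition 5;
- each of $Z_{m,1}$, $Z(T,\infty)$ and $Z:=Z(T/2,T)$ equals $\Pi+O(\theta)$;
- $\mathcal E(\zeta_T)/\mathcal E(\xi_T)=1+O(\theta)$;
- $N^{-\alpha}\le\mathcal E(\zeta_s)\le N^\alpha$ for $s=T/2,T$, so that $|\Phi(s)|\le N^{2\alpha}w(s)$ at these times.

On the exceptional event, set $\varepsilon=0$ and define $\Upsilon$ by the required identity. We now work on the good event.

*Both solutions have almost the same data at $T$.* We have

$$\boldsymbol\Psi_m=\mathcal E\Big(\sum_{k<m}\eta_k\Big)F_mZ_{m,1}F_1^{-1}\boldsymbol\Psi_1.$$

The errors in (8), (11) and Lemma 3 are $O(\theta)$, because $T\le N^c$. Together with (15), this gives

$$\boldsymbol\Psi_m=\mathcal E(\xi_T+g)\,\Phi(T)z,\qquad\mathbf S(T)=\Phi(T)z^*,$$

where $z$ and $z^*$ are analytic in $\lambda$ and equal $e_1+O(\theta)$.

*They are almost proportional at $T/2$.* Both $Zz$ and $Zz^*$ equal $e_1+O(\theta)$. So

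$$\varepsilon=\log\frac{(Zz)_1}{(Zz^*)_1}$$

is analytic and $O(\theta)$, as required. This choice makes

$$Z(z-e^\varepsilon z^*)=\frac{\det Z\,\det(z^*,z)}{(Zz^*)_1}\,e_2.$$

Now $\det M=1$ and $|\det F(s)|=w(s)^2/2\pi$. Since $T^{3/2}\ge(\log N)^{9/8}$,

$$|\det Z|\le N^{4\alpha}\frac{w(T)^2}{w(T/2)^2}\le N^{4\alpha}e^{-T^{3/2}/2}\le N^{-1}.$$

*Propagation.* For $-R\le t\le T/2$,

$$\frac{\boldsymbol\Psi_{n(t)}}{\mathcal E(\xi_T+g)}-e^\varepsilon\mathbf S(t)=\big(A_{n(t),m}-M(t,T)\big)\Phi(T)z+M(t,T/2)\,\Phi(T/2)\,Z(z-e^\varepsilon z^*).$$

The left side is $e^\varepsilon\Upsilon(t)$. By Proposition 5, the two terms on the right are $O(N^{3\alpha-1/6}w(t))$ and $O(N^{3\alpha-1}w(t))$. Replacing $\alpha$ by $\alpha/4$ completes the proof. ∎

## 7. The constant in the probability bound

This section is not used above. It explains why Theorem B is stated with a constant $c$.

**Proposition 6.** *Let $0<\epsilon<1/6$, $T=(\log N)^{1-\epsilon}$ and $R=e^T$. In any representation of the form in Theorem B, the bound $\sup_{[-R,0]}|\Upsilon_0|\le CN^{\epsilon-1/6}$ fails with probability at least*

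$$\exp\big(-(\beta/9+o(1))(\log N)^{1+\epsilon}\big).$$

*Proof.* Let $\psi(s)=\mathrm{SAi}_0(-s)$. The function $\Psi_{n(t)}$ is constant on each of the $O(R/h)$ cells. So the bound on $\Upsilon_0$ forces

$$\sup_{[0,R]}|\psi-\psi(0)|\le N^{1/6+\epsilon+o(1)}.$$

It suffices to show that this supremum reaches $N^{1/3-o(1)}$ with the stated probability.

By (14) and (15), the data of $\psi$ at $s=1$ are almost surely nonzero. They are independent of the later increments of $\tilde B(s)=-B(-s)$. For $s\ge1$, write $s^{-1/4}\dot\psi+is^{1/4}\psi=re^{i\vartheta}$. Itô's formula gives

$$d\log r=d\mathcal M+O(1/s)\,ds,\qquad d\mathcal M=\frac{\sin2\vartheta}{\sqrt{\beta s}}\,d\tilde B,\qquad\mathcal M_1=0,$$

$$d\vartheta=\big(\sqrt s+O(1/s)\big)ds+O(s^{-1/2})\,d\tilde B.$$

Let $p=2\beta\log N/(3T)$, so that $1\ll p\ll T$. Let $\mathbb Q$ have density $\exp(p\mathcal M_R-\frac12p^2\langle\mathcal M\rangle_R)$. Under $\mathbb Q$, the drift of $\vartheta$ changes by $O(p/s)$. Itô's formula for $s^{-3/2}\sin4\vartheta$ shows that $\int_1^Rs^{-1}\cos4\vartheta\,ds=O(p)$ in $\mathbb Q$-probability. Therefore, in $\mathbb Q$-probability,

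$$\langle\mathcal M\rangle_R\sim\frac T{2\beta},\qquad\log r(R)\sim\mathcal M_R\sim\frac13\log N,\qquad\log\frac{d\mathbb Q}{d\mathbb P}\sim\frac\beta9(\log N)^{1+\epsilon}.$$

With $\mathbb Q$-probability tending to one, on $[R-1,R]$ the function $\log r$ varies by at most $1$ and $\vartheta$ increases by more than $\pi$. So $|\psi|$ reaches $N^{1/3-o(1)}$ there. The law of $\psi(0)$ is the same under both measures. Changing back to $\mathbb P$ proves the claim. ∎

## References

[A] T. Assiotis, *Random entire functions from random polynomials with real zeros*, arXiv:2202.03362.

[BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Comm. Math. Phys. 390 (2022).

[DE] I. Dumitriu, A. Edelman, *Matrix models for beta ensembles*, J. Math. Phys. 43 (2002).

[JKOP] I. M. Johnstone, Y. Klochkov, A. Onatski, D. Pavlyshyn, *An edge CLT for the log determinant of Wigner ensembles*, arXiv:2011.13723.

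[K] H.-G. Kwak, *Operator limits of random matrices: Edge universality and sharp approximations*, arXiv:2610.35808.

[LP] G. Lambert, E. Paquette, *Strong approximation of Gaussian β ensemble characteristic polynomials: the edge regime and the stochastic Airy function*, arXiv:2009.05003. Numbering follows the revised version.

[LPh] G. Lambert, E. Paquette, *Strong approximation of Gaussian β ensemble characteristic polynomials: the hyperbolic regime*, arXiv:2001.09042.

[LVX] Y. Li, B. Valkó, J. Xu, *Soft edge limit of the Laguerre beta-ensemble at the lower edge*, arXiv:2607.08536.

[NN] J. Najnudel, A. Nikeghbali, *Convergence of random holomorphic functions with real zeros and extensions of the stochastic zeta function*, preprint (2022).

[P] I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994); arXiv:1208.2200.

[RRV] J. Ramírez, B. Rider, B. Virág, *Beta ensembles, stochastic Airy spectrum, and a diffusion*, J. Amer. Math. Soc. 24 (2011).

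[S] A. I. Sakhanenko, *Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed*, Trudy Inst. Mat. (Novosibirsk) 3 (1984).

[Z] A. Yu. Zaitsev, *Estimates for the strong approximation in multidimensional central limit theorem*, Proc. ICM 2002, Vol. III.
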